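\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}

\title[Toroidal and semistable models of Hilbert schemes]
{Toroidal and semistable models of Hilbert schemes of points on degenerating surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an explicit normalized blowing-up of the relative Hilbert scheme of points
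of a semistable family of surfaces is log smooth and log crepant.
The family may have triple points, and the base may have any dimension and any characteristic.
Over a discrete valuation ring, we deduce a crepant semistable model with regular total space,
after a base change whose degree depends only on the number of points.
\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert scheme of $n$ points of a smooth family of surfaces is again a smooth family \cite{Fo},
and it is crepant over the symmetric product \cite{Be}.
Thus $\Hilb^n$ preserves good reduction, and it preserves the triviality of the canonical bundle.
One would like to have the same statements for semistable reduction.
If $\mathcal S\to B$ is a semistable degeneration, however, the relative Hilbert scheme
$\Hilb^n(\mathcal S/B)$ is singular already for $n=2$, and it has to be modified.

For complex degenerations without a triple point, Nagai found a small semistable resolution
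when $n=2$ \cite{N1} and announced one when $n=3$ (\cite{N2}, \S4).
For general $n$, he constructed a crepant model of the relative symmetric product
with terminal quotient singularities and a $V$-normal crossing fiber (\cite{N2}, Theorem 4.1).
By \cite{N3}, it agrees with the model obtained from expanded degenerations in \cite{GHH,GHHZ}.
Triple points were treated by Tschanz \cite{T1,T2} and by Shafi and Tschanz \cite{ST},
and they are covered by the logarithmic Hilbert schemes of Maulik and Ranganathan \cite{MR}.
For general $n$, these constructions are made in characteristic zero,
and they are semistable or log smooth only as Deligne--Mumford stacks.
The isotropy groups act non-trivially along the strata of the singular fiber,
so toroidal modifications do not remove the resulting quotient singularities.

In this article we construct models that are log smooth, or semistable, as \emph{schemes}.
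Let $\mathcal S\to B$ be a strictly semistable family of surfaces over a regular base
of any dimension and any characteristic, mixed characteristic included.
We prove that the normalized blowing-up of the main component of $\Hilb^n(\mathcal S/B)$
along certain ideals of minors is log smooth over $B$ and log crepant (Theorem \ref{toroidal}).
If $B$ is the spectrum of a discrete valuation ring, we obtain a crepant strictly semistable model,
projective over the relative Hilbert scheme, after any base change whose ramification index is
divisible by an integer $d(n)$ depending only on $n$ (Theorem \ref{semistable}).
Hence potential semistable reduction passes from a surface to all its Hilbert schemes of points,
in every residue characteristic, and so does the existence of a semistable model with trivial
canonical bundle (Corollary \ref{reduction}).
The base change cannot be omitted from Theorem \ref{semistable} when $n\geqslant 12$
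(Proposition \ref{twelve}). We do not determine the least possible $d(n)$,
and we do not know whether it is bounded.

The proof starts from the description of $\Hilb^n$ of the family $x_1x_2x_3=t$
by matrices satisfying $A_1A_2A_3=t$ and $A_1A_3A_2=t$, together with a cyclic vector.
Each of the two equations alone has a toroidal resolution,
by the work of Lafforgue \cite{La}, Faltings \cite{Fa2} and Genestier \cite{Ge}.
We reprove this in \S1, since we need explicit charts and the canonical bundle.
In \S2 we glue the two resolutions along the spaces of complete collineations of $A_1,A_2,A_3$.
The cyclic vector makes the gluing transversal, and the contributions to the canonical bundle cancel.
The transversality is a logarithmic form of the usual smoothness argument for quiver varieties
\cite{Nak} and their multiplicative analogues \cite{CBS}.
Related ideas are B\u alibanu's logarithmic double \cite{Bal} and Ran's log resolution
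of the divisor of subschemes meeting a smooth curve \cite{Ran}.
We globalize the construction in \S3 and discuss semistable models in \S4.

\section{Toroidal models of matrix equations}

\subsection{}\label{conventions}
Throughout, $B$ is a regular integral noetherian scheme, with the log structure defined by
a strict normal crossing divisor $\partial B=\sum B_\alpha$.
For a $B$-scheme $W$, we denote by $W^\circ$ the part over $B^\circ=B\setminus\partial B$.
Log structures are fine and saturated, in the \'etale topology.
Fiber products of log schemes are taken in this category;
they are finite over the fiber products of the underlying schemes.

We call a log scheme $W$ of finite type over $B$ \emph{toroidal} if it is log smooth over $B$ \cite{Ka1}
and its log structure is trivial on $W^\circ$.
Then $W$ is normal, $W^\circ$ is dense, and the log structure $\mathcal M_W$ is the sheaf of regular
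functions that are invertible on $W^\circ$
(\cite{Ka2}, Theorems 4.1, 8.2 and 11.6; see \cite{Ni}, \S2 for the \'etale topology).
So being toroidal is a property of the underlying $B$-scheme,
and every $B$-morphism of toroidal schemes is a morphism of log schemes.
We write $\Omega_W$ for the vector bundle of logarithmic differentials relative to $B$,
$T_W$ for its dual, and $\omega_W$ for its determinant.

A fractional ideal on a toroidal scheme $W$ is \emph{monomial} if it is locally generated by
finitely many units of $W^\circ$.
Its normalized blowing-up is a log blowing-up (\cite{Ni}, \S4), which is log \'etale.
The result is therefore toroidal, and its sheaf $\omega$ is the pull-back of $\omega_W$.

\begin{lemma}\label{transversal}
Let $\Phi:W_1\to M$ and $\Psi:W_2\to M$ be morphisms of toroidal schemes,
and let $W$ be an open subset of $W_1\times_MW_2$.
Assume that, at every point of $W$, no non-zero vector in the fiber of $\Omega_M$
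is killed by both $\Phi^*$ and $\Psi^*$. Then $W$ is toroidal and, omitting pull-backs,
$\omega_W\cong\omega_{W_1}\otimes\omega_{W_2}\otimes\omega_M^{-1}$.
\end{lemma}

\begin{proof}
By assumption, $T_{W_1}\oplus T_{W_2}\to T_M$ is surjective on $W$.
Consider a map to $W$ from an affine log scheme, and a strict square-zero thickening of the source over $B$.
The maps to $W_1$ and $W_2$ extend to the thickening.
The two induced maps to $M$ differ by a logarithmic derivation,
and by the surjectivity we can change the extensions so that it vanishes.
Hence $W$ is log smooth, and $T_W$ is the kernel of the surjection.
\end{proof}

\subsection{}\label{M}
In the rest of \S1 and in \S2, we assume that $B=\Spec R$ and that $B_\alpha$ has an equation $t_\alpha$.
Let $G=GL_n$, let $\mathfrak g$ be its Lie algebra,
and let $U$ and $U^-$ be the upper and lower unitriangular subgroups.
We denote by $\varpi(A)=\det(A)^{-n}\bigwedge dA_{ij}$ the bi-invariant volume form on $G$.

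Let $\tau\in R$ be a monomial in the $t_\alpha$.
In the space of pairs of $n\times n$ matrices over $B$, take the closure of the locus of pairs
$(A,A^*)$ over $B^\circ$ with $AA^*=\tau$.
Let $I_l(A)$ be the ideal of $l\times l$ minors of $A$,
and let $M(\tau)$ be the normalized blowing-up of the closure along $\prod_lI_l(A)$.
The group $G^2$ acts on it by $A\mapsto g_1Ag_2^{-1}$. We put
\[
\mathcal E(A)=\prod_{0<l<n}I_l(A),
\]
which is an invertible ideal on $M(\tau)$.
The following properties of this space of complete collineations are well known (cf. \cite{Fa1,Kau}).

\begin{proposition}\label{collineations}
The scheme $M=M(\tau)$ is toroidal, and $\omega_M\cong\mathcal E(A)^{-2}$.
The action gives a surjection $\mathfrak g^2\otimes\mathcal O_M\to T_M$.
If a vector in a fiber of $\Omega_M$ is written accordingly as a linear form
$(\zeta,\zeta')\mapsto\tr(\xi\zeta)-\tr(\eta\zeta')$, then
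\begin{equation}\label{intertwine}
\xi A=A\eta,\qquad A^*\xi=\eta A^*.
\end{equation}
\end{proposition}

\begin{proof}
Consider the chart of the blowing-up where each leading principal minor $\delta_l$ generates $I_l(A)$.
A given point lies in a general translate of this chart.
So translates of the chart cover the blowing-up, \'etale locally on $B$.

Write $A=u^-\diag(a_1,\dots,a_n)\,u$ with $u^-\in U^-$ and $u\in U$.
The entries of $u^-$ and $u$ are quotients of $l\times l$ minors by $\delta_l$, so they are regular on the chart.
Then $\diag(a_i)$ has the same ideals of minors as $A$, and
\[
r_0=a_1,\quad r_l=a_{l+1}/a_l\ \ (0<l<n),\quad r_n=\tau/a_n
\]
are regular. Conversely, the entries of $A$ and $A^*$ and the elements of $I_l(A)/\delta_l$
are polynomials in these functions.
Thus the chart is $U^-\times U\times\{r_0\cdots r_n=\tau\}$, which is toroidal.
Where $u^-=u=1$, the Lie algebras of $U^-$, $U$ and the diagonal torus span $T_M$,
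and the surjectivity follows by translation. We also have
\begin{equation}\label{haar}
\varpi(A)=\pm\,\delta_n^{1-n}\prod_{0<l<n}\delta_l^2\cdot du^-\wedge du\wedge\bigwedge_i d\log a_i .
\end{equation}
Hence $\omega_M=\det(A)^{n-1}\mathcal E(A)^{-2}\varpi(A)$ on the chart, and by translation everywhere.
Over $B^\circ$, the pair $(\zeta,\zeta')$ gives the tangent vector $\zeta A-A\zeta'$,
so $\eta=A^{-1}\xi A$. As $M^\circ$ is dense, \eqref{intertwine} holds for all local sections of $\Omega_M$.
\end{proof}

\subsection{}\label{L}
Let $C_n=\{s\in\mathbb N^3\mid s_1+s_2+s_3=n\}$, and let $\eps_1,\eps_2,\eps_3$ be the standard basis of $\mathbb Z^3$.
A \emph{triple} of rank $n$ on an integral scheme is a sequence $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$
of locally free submodules of rank $n$ in an $n$-dimensional vector space over the function field.
For $s\in C_n$, let $I_s(\Lambda)$ be the image of
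\[
\textstyle\bigwedge^{s_1}\Lambda_1\otimes\bigwedge^{s_2}\Lambda_2\otimes\bigwedge^{s_3}\Lambda_3
\]
in the top exterior power. We regard it as a fractional ideal.
It changes only by a principal factor if one $\Lambda_k$ is multiplied by a scalar,
or if a linear automorphism is applied to all three.

Let $\tau,\tau_1,\tau_2,\tau_3\in R$ be monomials in the $t_\alpha$.
In the space of six matrices over $B$, let $N$ be the closure of the locus over $B^\circ$ defined by
\[
A_1A_2A_3=\tau,\qquad A_kA_k^*=\tau_k\quad(k=1,2,3).
\]
Thus $N^\circ\cong G^2\times B^\circ$. The columns $e^k_1,\dots,e^k_n$ of the matrices
\[
e^1=1,\qquad e^2=A_1,\qquad e^3=A_1A_2
\]
span a triple on $N$. Its ideal $I_s$ is generated by the maximal minors of $(e^1\,|\,e^2\,|\,e^3)$
with $s_k$ columns in the $k$-th block.
Let $L=L(\tau;\tau_1,\tau_2,\tau_3)$ be the normalized blowing-up of $N$ along $\prod_sI_s$.
The group $G^3$ acts on $L$ by $A_k\mapsto g_kA_kg_{k+1}^{-1}$, with indices modulo $3$.
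For $s$ on the sides of the triangle $C_n$, the $I_s$ are the ideals $I_l(A_k)$ up to principal factors.
So $A_k$ defines a morphism $L\to M(\tau_k)$.

\begin{proposition}\label{lafforgue}
The scheme $L$ is toroidal, and $\omega_L\cong\bigotimes_{k=1}^3\mathcal E(A_k)^{-1}$.
\end{proposition}

The first assertion is essentially Lafforgue's theorem on $PGL_n^3/PGL_n$ \cite{La}.
Our proof uses the coordinates of Fock and Goncharov \cite{FG}.
The monomials $\rho_{q,k}$ below correspond to the rhombus inequalities for hives \cite{KT},
whose relation to triples of lattices is explained in \cite{Kam}.

\subsection{}\label{coordinates}
For $s\in\mathbb N^3$, let $\mathbf e_s$ be the list of the first $s_k$ vectors of $e^k$ for $k=1,2,3$.
For $s\in C_n$, put $\Delta_s=\det\mathbf e_s$. Note that $\Delta_{n,0,0}=1$.
We work on the open subset of $N^\circ$ where all $\Delta_s$ are invertible.

We say that a basis $\bar e$ is \emph{adapted} to $e^i$ if
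$\bar e_l\in\langle e^i_1,\dots,e^i_{n+1-l}\rangle$ for all $l$.
There are unique factorizations $e^k=\bar e^ku_k$ with $u_k\in U$
such that $\bar e^1$ is adapted to $e^2$, and $\bar e^2$ and $\bar e^3$ are adapted to $e^1$. Then
\[
\bar e^2_l=f_l\,\bar e^1_{n+1-l},\qquad \bar e^3_l=\sum_{i\leqslant n+1-l}\gamma_{il}\,\bar e^1_i .
\]
Let $\Gamma_{a,c}$ be the minor of $\Gamma=(\gamma_{il})$ with rows $a+1,\dots,a+c$ and columns $1,\dots,c$,
with $\Gamma_{a,0}=1$. We have
\begin{equation}\label{minors}
\Delta_{a,b,c}=\pm f_1\cdots f_b\,\Gamma_{a,c}.
\end{equation}
The minor $\Gamma_{a,c}$ is of degree one in its upper right entry $\gamma_{a+1,c}$,
with coefficient $\pm\Gamma_{a+1,c-1}$. So we can solve successively for the $\gamma_{il}$.
Therefore the $u_k$ and the $\Delta_s$ with $s\neq(n,0,0)$ identify our open subset
with the product of $U^3$ and a split torus over $B^\circ$.
Let $\Theta$ be the product of $du_1$, $du_2$, $du_3$ and these $d\log\Delta_s$.

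The same triangularity gives
\[
\bigwedge d\gamma_{il}=\pm\prod_{c=1}^n\Gamma_{0,c}\cdot\bigwedge_{c\geqslant1}d\log\Gamma_{a,c}.
\]
Computing column by column, we find that the Jacobian of $(\Gamma,u_3)\mapsto\Gamma u_3$
is $\pm\prod_{0<c<n}\Gamma_{n-c,c}$.
We have $e^3=u_1^{-1}\Gamma u_3$, where $u_1$ depends only on $e^2$,
so $\varpi(e^2)\wedge\varpi(e^3)=\varpi(e^2)\wedge\varpi(\Gamma u_3)$.
Formula \eqref{haar} applies to $e^2$ with its rows reversed, and then $\delta_b=\pm\Delta_{n-b,b,0}$.
By \eqref{minors}, $\Gamma_{n-c,c}=\pm\Delta_{n-c,0,c}$ and
$\Gamma_{0,c}=\pm\Delta_{0,n-c,c}/\Delta_{c,n-c,0}$. Altogether,
\begin{equation}\label{haar2}
\varpi(e^2)\wedge\varpi(e^3)=\pm(\det e^2\det e^3)^{1-n}\prod_{s\in C_n'}\Delta_s\cdot\Theta,
\end{equation}
where $C_n'\subset C_n$ is the set of points with exactly one zero coordinate.

\subsection{}
Let $\mathcal A=\mathcal O(N)[I_s/\Delta_s\mid s\in C_n]$.
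This is the ring of the chart of the blowing-up where every $\Delta_s$ generates $I_s$.
In what follows, $\{i,j,k\}=\{1,2,3\}$. For $q\in C_{n-2}$, put
\[
\rho_{q,k}=\frac{\Delta_{q+2\eps_k}\,\Delta_{q+\eps_i+\eps_j}}{\Delta_{q+\eps_k+\eps_i}\,\Delta_{q+\eps_k+\eps_j}}.
\]
Up to Laurent monomials in the $t_\alpha$, the six matrices $A_k$ and $A_k^*$ are the six matrices $(e^i)^{-1}e^k$.
The lower left entry of $(e^i)^{-1}e^k$ is $\pm\Delta_{(n-1)\eps_i+\eps_k}/\Delta_{n\eps_i}$.
We call the lower left entries of the $A_k$ and $A_k^*$, taken up to sign, the \emph{corner monomials}.

\begin{lemma}\label{ring}
The $R$-algebra $\mathcal A$ is generated by the entries of the $u_k$, the $\rho_{q,k}$, and the six corner monomials.
\end{lemma}

\begin{proof}
Let $\mathcal A'$ be the algebra that they generate.
For $p\in C_{n-1}$, let $\psi^k_p$ be the linear form that vanishes on $\mathbf e_p$
and takes the value $1$ on $e^k_{p_k+1}$.
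By Cramer's rule, $\psi^k_p(e^k_l)\in I_{p+\eps_k}/\Delta_{p+\eps_k}\subset\mathcal A$.
For $q\in C_{n-2}$ we have
\begin{equation}\label{plucker}
\psi^k_{q+\eps_i}-\psi^k_{q+\eps_j}=\pm\rho_{q,k}\,\psi^k_{q+\eps_k}.
\end{equation}
Indeed, the left side vanishes on $\mathbf e_{q+\eps_k}$, and evaluation at $e^j_{q_j+1}$ gives the factor.
Evaluation at $e^k_{q_k+2}$ now shows that $\rho_{q,k}\in\mathcal A$.
If $\bar e^k$ is adapted to $e^i$, the forms $\psi^k_p$ with $p_j=0$ are the dual basis of $\bar e^k$.
Their values on $e^k$ are thus the entries of $u_k$. This proves $\mathcal A'\subset\mathcal A$.
It is also the first step of an induction on $p_j$ which, by \eqref{plucker}, gives
\begin{equation}\label{integral}
\psi^k_p(e^k_l)\in\mathcal A'\qquad\text{for all }p,k,l.
\end{equation}

Fix $s\in C_n$. If $s_i>0$, put $\theta_{ik}=\Delta_{s-\eps_i+\eps_k}/\Delta_s$ and $\theta_{ii}=1$.
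Let $\psi$ be the member of the dual basis of $\mathbf e_s$ that corresponds to one of $e^i_1,\dots,e^i_{s_i}$.
We claim that
\begin{equation}\label{bound}
\psi(e^i_l)\in\mathcal A',\qquad \psi(e^k_l)\in\theta_{ik}\mathcal A'\qquad\text{for all }l.
\end{equation}
Consider the forms $\psi^i_p$ with $p=s-\eps_i+m(\eps_k-\eps_i)$ and $0\leqslant m<s_i$.
They vanish on the vectors of $\mathbf e_s$ from the blocks $j$ and $k$.
By \eqref{integral}, their values on $e^i_1,\dots,e^i_{s_i}$ form a unitriangular matrix over $\mathcal A'$.
So $\psi$ is an $\mathcal A'$-linear combination of them, and the first assertion follows.
Next, $\psi^i_p=\pm(\Delta_{p+\eps_k}/\Delta_{p+\eps_i})\psi^k_p$.
The ratio equals $\theta_{ik}$ for $m=0$,
and it is multiplied by $\rho_{q,i}\rho_{q,k}$ when $p$ moves from $q+\eps_i$ to $q+\eps_k$.
With \eqref{integral}, this proves \eqref{bound}.

For $s=n\eps_i$, \eqref{bound} shows that all entries of the $A_k$ and $A_k^*$ lie in $\mathcal A'$.
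For general $s$, compute a minor generating $I_s$ in the basis $\mathbf e_s$.
By \eqref{bound}, its quotient by $\Delta_s$ is an $\mathcal A'$-linear combination of products
$\prod\theta_{ab}^{m_{ab}}$, where $(m_{ab})$ is a $3\times3$ matrix of non-negative integers
whose row sums and column sums are both given by $s$.
Such a product splits into products along cycles of length at most $3$.
With $q=s-\eps_i-\eps_k$, we have
\[
\theta_{ik}\theta_{ki}=\rho_{q,i}\rho_{q,k},\qquad \theta_{ik}\theta_{kj}=\rho_{q,k}\theta_{ij}.
\]
Hence the product along every cycle lies in $\mathcal A'$, and $\mathcal A\subset\mathcal A'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lafforgue}]
Take the free abelian group on the symbols $t_\alpha$ and $\Delta_s$, $s\ne(n,0,0)$.
Let $P$ be the saturation of the submonoid generated by the $t_\alpha$, the $\rho_{q,k}$ and the corner monomials.
By \S\ref{coordinates} and Lemma \ref{ring}, $P$ becomes the whole group when the $t_\alpha$ are inverted.
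By Kato's criterion (\cite{Ka1}, Theorem 3.5), the scheme
\[
U^3\times\Spec\left(R\otimes_{\mathbb Z[t_\alpha]}\mathbb Z[P]\right)
\]
is toroidal. It is finite and birational over $\Spec\mathcal A$, so it is the normalization.

At a given point of the blowing-up, a general $G^3$-translate of $\Delta_s$ generates $I_s$,
because every minor generating $I_s$ is such a translate up to a unit.
So translates of our chart cover the blowing-up, \'etale locally on $B$, and $L$ is toroidal.
By \eqref{haar2},
\[
\omega_L=(\det e^2\det e^3)^{n-1}\prod_{s\in C_n'}I_s^{-1}\cdot\varpi(e^2)\wedge\varpi(e^3)
\]
on the chart. Both sides are $G^3$-invariant, so the equality holds on $L$.
Finally, $\prod_{s\in C_n'}I_s$ equals $\prod_k\mathcal E(A_k)$ up to a principal factor.
\end{proof}

\section{Local model of the Hilbert scheme}

\subsection{}\label{norm}
Let $S\to B$ be a quasi-projective family of surfaces that is smooth over $B^\circ$.
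The \emph{main component} of $\Hilb^n(S/B)$ is the closure of the part over $B^\circ$.
For a line bundle $\mathcal L$ on $S$, let $\mathcal L^{[n]}$ be the tautological bundle of rank $n$.
We put $V=\mathcal O^{[n]}$ and $\Nm(\mathcal L)=\det\mathcal L^{[n]}\otimes(\det V)^{-1}$.

If $S\to B$ is smooth, then so is $\Hilb^n(S/B)\to B$ (\cite{Fo}, Theorem 2.9).
On the locus of reduced subschemes, the product of $2$-forms at the $n$ points gives an isomorphism
\begin{equation}\label{beauville}
\Nm(\omega_S)\cong\omega_{\Hilb^n(S/B)}.
\end{equation}
It extends to the whole Hilbert scheme.
Indeed, by \'etale localization and base change it suffices to treat $\mathbb A^2$ over $\mathbb Z$.
The divisor of zeros and poles has no horizontal component by \cite{Be},
and no vertical one since reduced subschemes are dense in every fiber (see also \cite{AGKS}).

\subsection{}\label{charts}
A semistable family of surfaces has two local models $S\to B$:
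\begin{enumerate}[\rm (I)]
\item $x_1x_2x_3=\tau$, where $\tau$ is $1$ or one of the $t_\alpha$;
\item $x_1x_1^*=\tau_1$ and $x_2x_2^*=\tau_2$, where $\tau_1$ and $\tau_2$ are two different $t_\alpha$.
\end{enumerate}
The second is needed only if $\dim B\geqslant2$.
In case (I), put $\tau_1=\tau_2=\tau_3=\tau$.
In case (II), put $x_3=x_1^*x_2^*$ and $\tau=\tau_3=\tau_1\tau_2$.
In both cases $x_1x_2x_3=\tau$, the functions $x_k$ and $x_k^*=\tau_k/x_k$ are regular and generate $\mathcal O(S)$,
and $d\log x_1\wedge d\log x_2$ generates $\omega_S$.

On the main component of $\Hilb^n(S/B)$ we have two triples
\begin{equation}\label{two triples}
\Lambda=(V,\ x_1V,\ x_1x_2V),\qquad \Lambda'=(V,\ x_1V,\ x_1x_3V).
\end{equation}
Let $H^{(n)}_S$ be the normalized blowing-up of the main component along $\prod_sI_s(\Lambda)I_s(\Lambda')$.
These ideals are trivial over $B^\circ$.

\begin{proposition}\label{local}
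The scheme $H^{(n)}_S$ is toroidal and projective over $\Hilb^n(S/B)$.
The isomorphism \eqref{beauville} over $B^\circ$ extends to an isomorphism
between the pull-back of $\Nm(\omega_S)$ and $\omega_{H^{(n)}_S}$.
\end{proposition}

\subsection{}\label{W}
Put
\[
L=L(\tau;\tau_1,\tau_2,\tau_3),\qquad L'=L(\tau;\tau_1,\tau_3,\tau_2),
\]
and $M=M(\tau_1)\times_BM(\tau_2)\times_BM(\tau_3)$.
We denote the matrices on $L$ by $A_k$ and those on $L'$ by $A_k'$.
Let $Q$ be the smooth $B$-scheme of pairs $(v,\varphi)$, where $v$ is a column vector,
$\varphi$ is a row vector, and $\kappa=1+v\varphi$ is invertible.
Using the action of $G$ on $M(\tau_1)$, we define
\[
\Phi=(A_1,A_2,A_3):L\to M,\qquad \Psi=(\kappa A_1',A_3',A_2'):L'\times_BQ\to M.
\]
Let $W$ be the open subset of their fiber product where $v$ is a cyclic vector
for the algebra generated by the six matrices $A_k$ and $A_k^*$.

\begin{lemma}\label{key}
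The scheme $W$ is toroidal, and $\omega_W$ is trivial.
\end{lemma}

\begin{proof}
At a point of $W$, take a vector in the fiber of $\Omega_M$ killed by $\Phi^*$ and $\Psi^*$.
By Proposition \ref{collineations}, it is given by three pairs of matrices $(\xi_k,\eta_k)$.
Pairing it with the vector fields of the $G^3$-action on $L$, we get
\[
\eta_1=\xi_2,\qquad\eta_2=\xi_3,\qquad\eta_3=\xi_1.
\]
The second and third factors of $G^3$, acting on $L'$, give $\eta_1=\xi_3$ and $\eta_3=\xi_2$.
Hence all six matrices are equal to one matrix $\xi$.
By \eqref{intertwine}, $\xi$ commutes with every $A_k$ and $A_k^*$.

A variation $\dot\varphi$ of $\varphi$ moves the first component of $\Psi$
by the left action of $v\dot\varphi\kappa^{-1}\in\mathfrak g$.
So $\dot\varphi\kappa^{-1}\xi v=0$ for every $\dot\varphi$, that is, $\xi v=0$.
Since $v$ is cyclic, $\xi=0$, and Lemma \ref{transversal} applies.

On $W$, both $\omega_L$ and $\omega_{L'}$ are isomorphic to $\bigotimes_k\mathcal E(A_k)^{-1}$
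by Proposition \ref{lafforgue}, and $\omega_M\cong\bigotimes_k\mathcal E(A_k)^{-2}$.
As $\omega_Q$ is trivial, so is $\omega_W$.
\end{proof}

\begin{lemma}\label{commute}
We have $\varphi=0$ on $W$, and the six matrices commute.
\end{lemma}

\begin{proof}
Since $W$ is reduced and $W^\circ$ is dense, it is enough to consider a geometric point of $W^\circ$.
There $A_1A_2A_3=\tau$ and $A_1A_3A_2=\tau\kappa$, so
\[
A_1[A_3,A_2]=\tau\,v\varphi .
\]
Over an algebraically closed field, two matrices whose commutator has rank at most one
are simultaneously triangularizable \cite{Gu}.
In a basis where $A_2$ and $A_3$ are triangular, all six matrices are triangular
and $v\varphi$ is strictly triangular.
Hence $\varphi Fv=\tr(Fv\varphi)=0$ for every word $F$ in the six matrices.
As $v$ is cyclic, $\varphi=0$. Then $A_2$ and $A_3$ commute, and so do all six matrices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
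Write $H=H^{(n)}_S$. If $n=1$, then $H=S$, so we assume $n\geqslant2$.
The frame bundle $\mathcal F$ of $V$ parametrizes commuting matrices
that satisfy the equations of $S$, together with a cyclic vector.
Lemma \ref{commute} gives a morphism $W\to\mathcal F$, which is an isomorphism over $B^\circ$.
By construction, $W$ is finite over the closure of $\mathcal F^\circ$ in
$\mathcal F\times_BL\times_BL'$, and it is normal by Lemma \ref{key}.
So $W$ is the normalized blowing-up of the closure of $\mathcal F^\circ$ in $\mathcal F$
along the ideals of the triples \eqref{two triples}.
In other words, $W$ is the frame bundle of $V$ over $H$.
In particular, the normalization defining $H$ is finite, and $H$ is projective over the Hilbert scheme.

Zariski locally on $H$, we have $W=H\times G$.
The projection to $G$ is equivariant, so it is surjective on logarithmic tangent bundles.
By Lemma \ref{transversal}, its fiber $H$ over the unit section is toroidal.
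Moreover, $\omega_W$ is the pull-back of $\omega_H$.

Let $\sigma$ be the generator of $\omega_{H^\circ}$ that corresponds to $d\log x_1\wedge d\log x_2$
under \eqref{beauville}. By Lemma \ref{key}, $\omega_W$ is generated by $u\sigma$ for a unit $u$ on $W^\circ$.
We must show that $u$ is a unit on $W$.
A unit on the frame bundle is a trivialization of a power of $\det V$.
The exponent is zero, because $\det V$ has non-zero degree on a curve contracted by the Hilbert--Chow morphism.
So $u$ is a unit on $H^\circ=\Hilb^n(\mathbb G_m^2)\times B^\circ$.
Pull it back to the complement of the diagonals in $(\mathbb G_m^2)^n\times B^\circ$.
As the diagonals have codimension two, we see that $u=c\Nm(\mu)$,
where $c$ is a unit on $B^\circ$ and $\mu=x_1^ax_2^b$.

Let $D\subset S$ be a prime divisor lying over $\partial B$.
The subschemes consisting of $n$ general points of a fiber of $D$ form a prime divisor of the Hilbert scheme.
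At its generic point, the Hilbert scheme is smooth over $B$ and equal to $H$,
and $\sigma$ is a generator by \eqref{beauville}. Hence $\ord_Dc+n\ord_D\mu=0$.
It follows that $c\mu^n$ is a unit on $S$. Its norm $u^n$ is then a unit on $H$, and so is $u$.
\end{proof}

\section{Global toroidal model}

\subsection{}\label{global setting}
Now let $B$ be as in \S\ref{conventions}.
A \emph{strictly semistable family of surfaces} is a quasi-projective morphism $\pi:\mathcal S\to B$ such that,
Zariski locally on $B$ and on $\mathcal S$, the scheme $\mathcal S$ is \'etale over one of the models in \S\ref{charts}.
Over a discrete valuation ring this is the usual notion:
smooth points and double curves occur in the model (I).

For each $\alpha$, number the irreducible components $S_{\alpha,1},S_{\alpha,2},\dots$ of $\pi^{-1}(B_\alpha)$.
Let $\mathcal D$ be the finite set of Cartier divisors consisting of $0$ and the sums
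$S_{\alpha,1}+\dots+S_{\alpha,l}$.
For $D\in\mathcal D$, the bundles $\mathcal O(\pm D)^{[n]}$ agree with $V$ over $B^\circ$.
So, on the main component of $\Hilb^n(\mathcal S/B)$, we have the triples
\begin{equation}\label{global triples}
\left(\mathcal O(\epsilon D_1)^{[n]},\ \mathcal O(\epsilon D_2)^{[n]},\ \mathcal O(\epsilon D_3)^{[n]}\right),
\qquad D_k\in\mathcal D,\quad\epsilon=\pm1.
\end{equation}
Let $H^{(n)}$ be the normalized blowing-up of the main component along the product of
the ideals $I_s$ of all these triples.
(If the main component is reducible, we treat its irreducible components separately.)
The next lemma compares $H^{(n)}$ with the local models.

\begin{lemma}\label{direct sum}
Let $\Lambda=\Lambda'\oplus\Lambda''$ be a direct sum of triples over a noetherian local domain. Then
\begin{equation}\label{convolution}
I_s(\Lambda)=\sum_{s'+s''=s}I_{s'}(\Lambda')I_{s''}(\Lambda'').
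\end{equation}
If all $I_s(\Lambda)$ are principal, then so are all $I_{s'}(\Lambda')$ and $I_{s''}(\Lambda'')$.
\end{lemma}

\begin{proof}
The formula is the decomposition of exterior powers of a direct sum.
Choose a discrete valuation $\nu$ dominating the local ring, and put $h'(s')=\nu(I_{s'}(\Lambda'))$.
Define $h''$ and $h$ in the same way.

We claim that every $s'$ minimizes $h'+\lambda$ for some rational linear form $\lambda=(\lambda_1,\lambda_2,\lambda_3)$.
Given $\lambda$, extend the valuation ring and multiply $\Lambda_k'$ by an element of valuation $\lambda_k$.
Let $E$ be the reduction of the sum of the three new lattices modulo the maximal ideal,
and let $E_k\subset E$ be the image of the $k$-th one.
Then $s'$ minimizes $h'+\lambda$ if and only if $E$ has a basis with $s'_k$ vectors taken from $E_k$.
By Rado's theorem on independent transversals \cite{Rad}, this means that
\[
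\sum_{k\in J}s'_k\leqslant\dim\sum_{k\in J}E_k\qquad\text{for all }J\subset\{1,2,3\}.
\]
So every lattice point in the convex hull of the minimizers is a minimizer.
As $\lambda$ varies, these convex hulls are the projections of the lower faces of the convex hull of the graph of $h'$.
They cover the triangle, and the claim follows.

Given $s'$, choose such a $\lambda$ and a minimizer $s''$ of $h''+\lambda$.
By \eqref{convolution}, $h(s'+s'')=h'(s')+h''(s'')$.
If $f$ generates $I_{s'+s''}(\Lambda)$, then $f^{-1}I_{s'}(\Lambda')I_{s''}(\Lambda'')$
is an ideal of valuation zero, hence the unit ideal.
So $I_{s'}(\Lambda')$ is invertible, and therefore principal. The same argument applies to $\Lambda''$.
\end{proof}

\begin{theorem}\label{toroidal}
Let $\mathcal S\to B$ be a strictly semistable family of surfaces, and let $n\geqslant1$.
The morphism $h:H^{(n)}\to\Hilb^n(\mathcal S/B)$ has the following properties:
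\begin{enumerate}[\rm (i)]
\item $h$ is projective, and it is an isomorphism over $B^\circ$.
\item $H^{(n)}$ is toroidal, that is, log smooth over $B$ for the log structure defined by the preimage of $\partial B$.
\item $h$ is log crepant: \eqref{beauville} extends to an isomorphism
$h^*\Nm(\omega_{\mathcal S})\cong\omega_{H^{(n)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we only need the finiteness of the normalization.
This, (ii) and (iii) are \'etale local on the Hilbert scheme.
Take a geometric point, given by a subscheme $Z$ with lengths $n_1,\dots,n_r$ at points $p_1,\dots,p_r$.
Choose an \'etale map from a neighborhood $\mathcal U_i$ of $p_i$ to a model $S_i$ of \S\ref{charts}.
Near $Z$, the product of the $\Hilb^{n_i}(\mathcal U_i/B)$ over $B$ is \'etale over $\Hilb^n(\mathcal S/B)$ and over
\[
T=\Hilb^{n_1}(S_1/B)\times_B\dots\times_B\Hilb^{n_r}(S_r/B).
\]
The bundle $V$ becomes the sum of the tautological bundles $V_i$ of the factors.

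We use the model (II) only if all four coordinates vanish at $p_i$;
at its other points it is locally isomorphic to a model (I).
We invert the coordinates that do not vanish at $p_i$, and name the coordinates
in accordance with the numbering of the components.
Then, up to units and factors $t_\alpha$, the local equations at $p_i$ of the members of $\mathcal D$ are exactly
\[
1,\ x_1,\ x_1x_2\quad\text{in case (I)},\qquad 1,\ x_1,\ x_2^*\quad\text{in case (II)}.
\]
So each triple \eqref{global triples} comes from a direct sum of triples
$(\mu_1V_i,\mu_2V_i,\mu_3V_i)$ on the main component of $T$, where the $\mu_k$ are Laurent monomials.

Call two such triples of monomials equivalent if they differ by a permutation, by a common factor,
and by units or Laurent monomials in the $t_\alpha$ in the separate entries.
These operations permute the ideals $I_s$ and multiply them by principal ideals.
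Take the three equations listed above, or their three inverses.
Since $x_1x_2x_3=\tau$, the two resulting triples are equivalent, in some order, to
$(1,x_1,x_1x_2)$ and $(1,x_1,x_1x_3)$. Hence both triples \eqref{two triples} occur as $i$-th summands.
Any other $i$-th summand is equivalent to $(1,1,1)$ or to some $(1,1,x_k^{\pm1})$.
Up to principal factors, its ideals are ideals of minors of $x_k$ acting on $V_i$,
and these are among the ideals of \eqref{two triples}.

Let $H'$ be the fiber product over $B$ of the log schemes $H^{(n_i)}_{S_i}$.
By Proposition \ref{local}, it is toroidal and satisfies the analogue of (iii).
It is the normalized blowing-up of the main component of $T$ along the ideals of all the summands.
By Lemma \ref{direct sum}, the normalized blowing-up along the ideals of the direct sums factors through $H'$.
On $H'$, the ideals of the summands are invertible, and they are trivial over $B^\circ$.
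By \eqref{convolution}, the ideals of the direct sums are therefore monomial on $H'$.
Thus $H^{(n)}$ is \'etale locally a log blowing-up of $H'$, and the theorem follows from \S\ref{conventions}.
\end{proof}

\begin{remark}\label{symmetric}
Suppose that $B$ is a complex curve and $\partial B=\{0\}$, and put $X=\Sym^n(\mathcal S/B)$.
The quotient map from the $n$-fold fiber product to $X$ is \'etale in codimension one (\cite{N2}, \S1).
So $\omega_{\mathcal S}^{\boxtimes n}$ descends to $\omega_{X/B}$,
whose pull-back to the main component of the Hilbert scheme is $\Nm(\omega_{\mathcal S})$.
Thus (iii) says that $K_{H^{(n)}}+(H^{(n)}_0)_{\mathrm{red}}$ is the pull-back of $K_X+X_0$.
\end{remark}

\section{Semistable model}

In this section the base has dimension one.
A scheme over a discrete valuation ring with uniformizer $t$ is \emph{strictly semistable}
if it is \'etale locally smooth over $y_1\cdots y_m=t$ and the components of its special fiber are smooth.
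It is then regular, and $\omega$ is its relative dualizing sheaf.

\begin{theorem}\label{semistable}
For every $n\geqslant 1$, there is a positive integer $d(n)$ with the following property.
Let $R\subset R'$ be an extension of discrete valuation rings, of any characteristic,
whose ramification index is divisible by $d(n)$. Put $B=\Spec R$ and $B'=\Spec R'$,
and let $\mathcal S\to B$ be a strictly semistable family of surfaces.
Then there is a projective morphism $Y^{(n)}\to\Hilb^n(\mathcal S/B)\times_BB'$ such that
\begin{enumerate}[\rm (i)]
\item it is an isomorphism on the generic fibers;
\item $Y^{(n)}$ is strictly semistable over $B'$;
\item \eqref{beauville} extends to an isomorphism between the pull-back of $\Nm(\omega_{\mathcal S})$
and $\omega_{Y^{(n)}/B'}$.
\end{enumerate}
\end{theorem}

In residue characteristic zero, the general semistable reduction theorem \cite{KKMS} gives (i) and (ii)
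after some base change, but it does not give (iii).
In positive residue characteristic, that theorem is not available.
We use only its combinatorial part, whose application to log smooth schemes
over an arbitrary discrete valuation ring is explained in \cite{Sa}.

\subsection{}\label{KMW}
The combinatorial statement is as follows (\cite{KKMS}, Chapter III).
Let $\Sigma$ be a finite conical polyhedral complex with an integral structure.
Let $t$ be a function on $\Sigma$ that is integral and linear on each cone, and positive away from the origin.
Then there is $d_0>0$ such that, for every positive multiple $d$ of $d_0$,
$\Sigma$ has a projective subdivision with the following property.
Each cone is generated by vectors of height $t=d$,
and these form a basis of the group of lattice vectors in its span whose height is divisible by $d$.

\begin{proof}[Proof of Theorem \ref{semistable}]
We first show that, for fixed $n$, the stalks of
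$\overline{\mathcal M}=\mathcal M/\mathcal O^\times$ on $H^{(n)}$, together with the element $t$,
belong to a finite list that does not depend on $R$ or $\mathcal S$.
Only the model (I) occurs, with $\tau=1$ or $\tau=t$.
On $L$ and $L'$, each stalk is the quotient by a face of the monoid $P$ from the proof of Proposition \ref{lafforgue},
where $\Delta_s$ stands for a local generator of $I_s$. This monoid does not depend on $R$.
The same holds for $M$, and the maps $\Phi$ and $\Psi$ are given on these generators by fixed formulas.
A stalk on a fiber product is obtained by taking the amalgamated sum of fine saturated monoids and dividing by a face.
This gives finite lists for $W$, for $H^{(n)}_S$, and for the scheme $H'$ in the proof of Theorem \ref{toroidal}.
Finally, the local equations of the members of $\mathcal D$ are among $1$, $x_1$, $x_1x_2$ and $t$.
So there are only finitely many possibilities for the set of monomial ideals that are blown up on $H'$.

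Take the barycentric subdivisions of the cones dual to the stalks.
They define a projective log \'etale modification $H^\flat\to H^{(n)}$ (see \cite{Ni}, \S5).
Label each ray by the dimension of the cone of which it is the barycenter.
Each new cone is simplicial, and its rays have distinct labels.
So a labelled cone has no non-trivial automorphism, and no two of its faces are isomorphic.
The isomorphism classes of labelled cones arising from our list, with their lattices and the function $t$,
therefore glue along faces to a finite conical complex $\Sigma_n$.
Every cone of $H^\flat$ is identified with a unique cone of $\Sigma_n$, compatibly with specialization.
We define $d(n)$ to be the integer $d_0$ of \S\ref{KMW} for $\Sigma_n$.

Let $d$ be the ramification index, and let $t'$ be a uniformizer of $R'$.
The log scheme $H^\flat\times_BB'$ is toroidal over $B'$.
It has the same cones as $H^\flat$, with the lattices of vectors whose height is divisible by $d$.
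The subdivision of \S\ref{KMW} defines a log blowing-up $Y^{(n)}$ of it.
At a point of the special fiber of $Y^{(n)}$, we have $\overline{\mathcal M}\cong\mathbb N^m$ and $t'=(1,\dots,1)$.
Being log smooth, $Y^{(n)}$ is thus \'etale locally smooth over $y_1\cdots y_m=t'$.
The $m$ branches correspond to distinct rays of the subdivision of $\Sigma_n$,
so they lie on distinct irreducible components. This proves (ii).
The sheaf $\omega$ is compatible with base change and with log blowing-up,
so (i) and (iii) follow from Theorem \ref{toroidal}.
\end{proof}

\begin{corollary}\label{reduction}
Let $S$ be a smooth projective surface over a discretely valued field.
If $S$ has a projective strictly semistable model after a finite extension,
then so does $\Hilb^n(S)$ for every $n$.
If the model of $S$ has trivial relative dualizing sheaf,
then the model of $\Hilb^n(S)$ can be chosen with the same property.
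\end{corollary}

\begin{proof}
Adjoin a $d(n)$-th root of a uniformizer and apply Theorem \ref{semistable}.
\end{proof}

\begin{remark}
The first hypothesis holds, in every residue characteristic, for abelian surfaces \cite{Ku}.
Over $\mathbb C$, Remark \ref{symmetric} shows that $Y^{(n)}$ is a projective crepant \emph{resolution}
of $\Sym^n(\mathcal S/B)\times_BB'$, whether or not $\mathcal S$ has triple points.
\end{remark}

\subsection{}
We conclude by showing that one cannot take $d(n)=1$ in Theorem \ref{semistable} for $n\geqslant12$,
even if (iii) and the projectivity are given up.
The obstruction is a valuation whose center lies on too few components of the special fiber.

\begin{proposition}\label{twelve}
Let $S=\{xyz=t\}\to B=\mathbb A^1_{\mathbb C}$ and $n\geqslant12$.
Let $Y$ be a smooth variety with a proper birational morphism to the main component of $\Hilb^n(S/B)$.
Then the fiber $Y_0$ is not a reduced simple normal crossing divisor.
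\end{proposition}

\begin{proof}
Assume that it is. The $n$-fold fiber product of $S$ is a toric variety with boundary $\{t=0\}$,
and its map to $X=\Sym^n(S/B)$ is \'etale in codimension one (\cite{N2}, \S1).
So $(X,X_0)$ is log canonical, and the quasi-monomial valuations of log discrepancy zero
are the restrictions of the monomial valuations in the coordinates $x_i,y_i,t$
(see \cite{KM}, Proposition 5.20, and \cite{JM}, \S5 for log discrepancies of such valuations).
The divisor $K_Y+Y_0$ is the pull-back of $K_X+X_0$ plus a divisor $\Xi$.
Here $\Xi\geqslant0$, because the pair is log canonical and $X^\circ$ is canonical.
Let $w$ be a valuation as above, with a center on $Y$.
Then $w(\Xi)=0$, and $w$ has log discrepancy zero for $(Y,Y_0)$.
So $w$ is monomial in the equations of the components of $Y_0$ through its center,
and these components have log discrepancy zero for $(X,X_0)$.
In particular, the rational rank of $w$ is at most their number.

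Such a component is the restriction of a monomial divisorial valuation.
Its inertia group in $\mathfrak S_n$ is trivial.
Indeed, suitable monomials $x_i^m/t^{m_i}$ have algebraically independent residues,
which the stabilizer of the valuation permutes faithfully.
The component has multiplicity one, so the values of $(x_i,y_i,z_i)$ are non-negative integers with sum $1$.
Thus it is one of the divisors $D_c$, $c\in C_n$, whose general point has
$c_1$, $c_2$ and $c_3$ points on the planes $x=0$, $y=0$ and $z=0$.
Along $D_c$, the ranks of $yz$, $xz$ and $xy$ on $V$ are at most $c_1$, $c_2$ and $c_3$, respectively.

We now construct $w$, first for $n=12$.
Let $(\alpha,\beta,\gamma,\delta)\in\mathbb R^4$ be close to $(10,5,4,4)$.
On the $19$ monomials of degree at most $3$ other than $xyz$, define a function $g$ by
\[
g(1)=16,\quad g(x)=g(z)=\alpha+\beta,\quad g(y)=13,\quad g(y^2)=8,
\]
with $g=\alpha$ on the five other quadratic monomials and $g=0$ on the cubic ones.
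Define twelve functions $\ell_i(x^ay^bz^c)=k_i+m_i\cdot(a,b,c)$ by the following table.
\[
\begin{array}{c|c|c|l}
i & m_i & k_i & \ell_i=g\text{ at}\\ \hline
1,2 & (-\alpha,-\alpha,2\alpha) & 3\alpha & x^2,\ xy,\ \text{cubics in }x,y\\
3,4 & (2\alpha,-\alpha,-\alpha) & 3\alpha & z^2,\ yz,\ \text{cubics in }y,z\\
5,6 & (-\alpha,2\alpha,-\alpha) & 3\alpha & x^2,\ xz,\ z^2,\ \text{cubics in }x,z\\
7 & (-\beta,2\beta,-\beta) & \alpha+2\beta & x,\ z,\ x^2,\ xz,\ z^2\\
8 & (-\gamma,-\beta,\beta+\gamma) & \alpha+\beta+\gamma & x,\ xy\\
9 & (\beta+\delta,-\beta,-\delta) & \alpha+\beta+\delta & z,\ yz\\
10 & \approx(0,0,0) & 16 & 1\\
11 & \approx(2,-4,2) & \approx17 & y\\
12 & \approx(3,-6,3) & \approx20 & y^2
\end{array}
\]
In the last three rows, $m_i$ is any nearby vector with coordinate sum zero,
and $k_i$ is determined by the last column.
At the given values of the parameters, one checks that $\ell_i>g$ at every monomial not listed.
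These inequalities persist nearby.
There are $4+6=10$ parameters, which we choose linearly independent over $\mathbb Q$ together with $1$.
For a small rational $\epsilon>0$, define $w$ by
\[
w(t)=3,\qquad (w(x_i),w(y_i),w(z_i))=(1,1,1)+\epsilon m_i .
\]
It has rational rank $11$.

Twelve monomials $\mu_j$ form a basis of $V$ at the center of $w$ if and only if
they minimize the value of $\det(\mu_j(x_i,y_i,z_i))$.
That value is the least value of a term of the determinant.
Since $\epsilon$ is small, a minimizing set consists of the ten monomials of degree at most $2$
and two cubic monomials other than $xyz$.
As $\ell_i\geqslant g$, the value for any such set is at least $21+\epsilon(\sum_\mu g(\mu)-\sum_ik_i)$.
Equality holds if the set can be matched with the rows using only the last column of the table.
Here are three such matchings:
\[
\begin{array}{c|c|c|c|c|c|c}
1,2&3,4&5,6&7&8&9&10,11,12\\ \hline
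x^2y,\ xy^2 & z^2,\ yz & x^2,\ xz & x & xy & z & 1,\ y,\ y^2\\
x^2,\ xy & y^2z,\ yz^2 & z^2,\ xz & z & x & yz & 1,\ y,\ y^2\\
x^2,\ xy & z^2,\ yz & x^2z,\ xz^2 & xz & x & z & 1,\ y,\ y^2
\end{array}
\]
The first shows that $xy$, $x^2y$ and $xy^2$ are linearly independent at the center,
so $xy$ has rank at least $3$ there. The other two show the same for $yz$ and $xz$.
Hence the center lies on $D_c$ only if $c-(3,3,3)\in C_3$.
There are only $10$ such $c$, which contradicts the rational rank.

If $n>12$, give the remaining points the weights $(3,0,0)$.
They specialize to distinct general points of the plane $x=0$ and add $n-12$ to the rank of $yz$.
The count is unchanged.
\end{proof}

\end{document}
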